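# Kazhdan–Lusztig bases on the cosets of a finite subgroup of a Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Wang constructed bar involutions and canonical bases on Hecke modules attached to certain reflection subgroups of the Weyl group of type B. For every Coxeter group, we determine all finite subgroups for which their theorem holds, with equal or unequal parameters. In particular we prove the Rains–Vazirani bar operator conjecture for all finite Coxeter groups, and for some infinite families. We also extend the Shen–Wang inversion formula and classify the finite reflection subgroups that occur.

## 1. Introduction

### 1.1. The problem

Let $(W,S)$ be a Coxeter system of finite rank, with reflections $T$ and Coxeter matrix $(m_{st})$. A *colouring* is a surjection $c:T\to C$ that is constant on conjugacy classes. Put
$$A=\mathbb Z[q_\gamma^{\pm1}:\gamma\in C],\qquad q_s=q_{c(s)},\qquad z_s=q_s-q_s^{-1}.$$
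The Hecke algebra $\mathcal H$ over $A$ has generators $H_s$, subject to the braid relations and $H_s^2=1+z_sH_s$. Its bar involution is given by $\bar q_\gamma=q_\gamma^{-1}$ and $\bar H_s=H_s^{-1}=H_s-z_s$. A single colour gives equal parameters.

For a subgroup $G\le W$ put $X=W/G$, $x_0=G$, and $h(x)=\min_{w\in x}\ell(w)$. Call $s\in S$ a *descent* of $x$ if $h(sx)<h(x)$, and an *ascent* if $h(sx)>h(x)$. Write $\mathrm{Des}(x)$ for the set of descents; it is empty only for $x=x_0$. An expression $x=r_1\cdots r_nx_0$ with $r_i\in S$ is *reduced* if $n=h(x)$.

On the free $A$-module $M$ with basis $(M_x)_{x\in X}$ consider the operators
$$
H_sM_x=\begin{cases}M_{sx}&h(sx)>h(x),\\ M_{sx}+z_sM_x&h(sx)<h(x),\\ q_sM_{sx}&h(sx)=h(x).\end{cases}\tag{1}
$$

**Definition.** $G$ is a *KL subgroup* for $c$ if (1) defines an $\mathcal H$-module and there is an additive map $\psi:M\to M$ with $\psi(M_{x_0})=M_{x_0}$ and $\psi(am)=\bar a\,\psi(m)$ for all $a\in\mathcal H$, $m\in M$.

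In that case, for every reduced expression $x=r_1\cdots r_nx_0$,
$$\psi(M_x)=\bar H_{r_1}\cdots\bar H_{r_n}M_{x_0}.\tag{2}$$
So $\psi$ is unique and is an involution.

Following Rains and Vazirani [RV], call $G$ and $X$ *quasiparabolic* if, for all $x\in X$, $t\in T$ and $s\in S$:

* (QP1) $h(tx)=h(x)$ implies $tx=x$;
* (QP2) $h(tx)>h(x)$ and $h(stx)<h(sx)$ imply $tx=sx$.

Shen and Wang use the word "quasi-parabolic" for their particular family. We always use it in the sense just defined.

### 1.2. Previous results

* Standard parabolic subgroups are KL subgroups (Kazhdan–Lusztig [KL], Deodhar [De]).
* Shen and Wang [SW, Theorem A] proved that the reflection subgroups $B_{m_1}\times\dots\times B_{m_k}\times S_{m_{k+1}}\times\dots\times S_{m_l}$ of $B_d$ are KL subgroups, with two parameters, and obtained canonical bases. They use right modules.
* Carlini and Shen [CS] extended this to Coxeter groups containing a product of type B groups as a standard parabolic subgroup. They also tested (1) for some reflection subgroups of $G_2$ and $F_4$, and found by computer two in $F_4$ for which it fails.
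* For equal parameters, Rains and Vazirani proved that (1) defines a module for every quasiparabolic $G$. They conjectured that $\psi$ exists [RV, Conjecture 8.4]; see [Ma] for this formulation.
* Marberg [Ma] proved the conjecture for quasiparabolic conjugacy classes of twisted involutions. Lu [Lu] proved it for finite classical Coxeter groups, by classifying their quasiparabolic subgroups and checking each case. The recent paper [Zh] relies on this classical case.

Rains and Vazirani also explored many examples of rank at most 8. What is claimed as new below is the general theorems, not any individual small example.

### 1.3. Results

Call $c$ *compatible* with $G$ if $tx=t'x\ne x$, with $t,t'\in T$ and $x\in X$, implies $c(t)=c(t')$. This is automatic for equal parameters.

Call a Coxeter system *tame* if each component of its diagram is one of the following:

* a diagram of finite type;
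* $\tilde A_n$ with $n\neq3$;
* a simply laced tree with one vertex of degree 3 and none of higher degree, such as $\tilde E_6,\tilde E_7,\tilde E_8$ or $E_{10}$.

**Theorem 1.** *Let $W$ be any Coxeter group of finite rank, $c$ any colouring, and $G\le W$.*

*(a) If $G$ is a KL subgroup, then $G$ is quasiparabolic and $c$ is compatible with $G$.*

*(b) The converse holds if $G$ is finite. It also holds if $G$ lies in a tame standard parabolic subgroup.*

Thus **a finite subgroup of an arbitrary Coxeter group is a KL subgroup if and only if it is quasiparabolic and the colouring is compatible**.

This contains the bar involution theorems of [SW], [CS] and [Lu], and for finite subgroups it is best possible. It proves the Rains–Vazirani conjecture for every tame $W$, including the exceptional and the reducible finite groups. The reducible case needs proof because quasiparabolic subgroups of a product need not be products. The proof uses no classification of subgroups and no computer. We do not settle the conjecture for infinite subgroups of general Coxeter groups.

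For quasiparabolic $X$, let $\le$ be the order generated by $tx<x$ whenever $t\in T$ and $h(tx)<h(x)$. If $X$ is finite, let $X^\vee$ be $X$ with the height function $\max h-h$. It is again quasiparabolic [RV, §2].

**Theorem 2.** *Let $G$ be a KL subgroup. Specialize $q_\gamma=q^{L(\gamma)}$ for arbitrary integers $L(\gamma)$.*

*(a) For each $x\in X$ there are unique $\psi$-invariant elements*
$$C_x=\sum_y p_{y,x}M_y\in M_x+\sum_{y<x}q^{-1}\mathbb Z[q^{-1}]M_y,\qquad C^*_x\in M_x+\sum_{y<x}q\mathbb Z[q]M_y .$$

*(b) Let $W$ be finite, and let $p^\vee_{y,x}$ be the coefficients of the basis $C^*$ for $X^\vee$. Then*
$$\sum_y p_{y,x}(q)\,p^\vee_{y,x'}(q^{-1})=\delta_{x,x'}.$$

Part (b) extends the inversion formula of [SW, Theorem D].

For reflection subgroups the answer is explicit. A *string* is a path $s,r_1,\dots,r_j$ in the Coxeter diagram, with $j\geq0$, whose labels are $4,3,\dots,3$. Its *reflections* are
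$$\tau_i=r_i\cdots r_1\,s\,r_1\cdots r_i\qquad(0\le i\le j).$$
In a finite group they are the sign changes of the standard parabolic subgroup $\langle s,r_1,\dots,r_j\rangle$ of type $B_{j+1}$. The last reflection $\tau_j$ determines the string. The *canonical generators* of a reflection subgroup are the reflections in its simple roots, for the positive system inherited from $W$.

**Theorem 3.** *Let $G$ be a reflection subgroup of a finite irreducible Coxeter group $W$.*

*(a) Suppose all $m_{st}\le5$. Then $G$ is quasiparabolic if and only if*

$(*)$ *each canonical generator of $G$ is the last reflection of a string all of whose reflections lie in $G$.*

*In that case $G$ is a KL subgroup for every colouring.*

*(b) Suppose $W=\langle s,t\rangle$ is dihedral and $G\ne1$ has index $k$. Then $G$ is quasiparabolic if and only if it contains $s$ or $t$. In that case $c$ is compatible unless $k\ge3$ is odd and $c(s)\ne c(t)$.*

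In types $A,D,E,H$, condition $(*)$ gives only the standard parabolic subgroups. In type $B$ it gives the Shen–Wang subgroups and the subgroups $D_{m_1}\times S_{m_2}\times\dots\times S_{m_l}$. (Quasiparabolic subgroups in the classical types were already classified in [Lu].) In type $F_4$ it gives the standard parabolic subgroups and exactly 17 others, listed in §7.

## 2. Proof of Theorem 1(a)

Let $G$ be a KL subgroup. If $h(sx)=h(x)$, the quadratic relation gives $q_s^2M_x=M_x+z_sq_sM_{sx}$, so $sx=x$.

Let $\mathfrak m\subset A$ be the ideal generated by all $q_\gamma-1$. The classes $\zeta_\gamma$ of $q_\gamma-q_\gamma^{-1}$ in $\mathfrak m/\mathfrak m^2$ are nonzero and distinct. Modulo $\mathfrak m$, both $H_s$ and $\bar H_s$ act as the permutation $s$. By (2) we can therefore write
$$\psi(M_x)\equiv M_x-\sum_y e(y,x)M_y\pmod{\mathfrak m^2},$$
where $e(y,x)\in\mathfrak m/\mathfrak m^2$, and $e(y,x)=0$ unless $h(y)<h(x)$.

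If $s$ is an ascent of $x$, then
$$\psi(M_{sx})=\bar H_s\psi(M_x)\equiv M_{sx}-\zeta_{c(s)}M_x-\sum_ye(y,x)M_{sy}.$$
Hence $e(x,sx)=\zeta_{c(s)}$, and $e(sy,sx)=e(y,x)$ for $y\ne sx$. Replacing $(y,x)$ by $(sy,sx)$ gives the latter identity for descents too. If $sx=x$, then $\bar H_s\psi(M_x)=q_s^{-1}\psi(M_x)$ gives $e(sy,x)=e(y,x)$. Altogether,
$$e(sy,sx)=e(y,x)\quad\text{unless } y=sx\ne x.\tag{3}$$

It follows that $e(x,y)+e(y,x)$ is $W$-invariant. Every reflection is conjugate to a simple one, so
$$e(x,tx)+e(tx,x)=\zeta_{c(t)}\quad\text{whenever } tx\ne x.$$
This proves compatibility. Since $\zeta_{c(t)}\ne0$, it also proves (QP1).

Finally suppose $h(tx)>h(x)$ and $tx\ne sx$. Then (3) gives $e(sx,stx)=e(x,tx)\neq0$, so $h(sx)<h(stx)$. This is (QP2). ∎

## 3. Stabilizers in quasiparabolic sets

In this section $X=W/G$ is quasiparabolic. An *edge* is a pair $\{x,tx\}$ with $t\in T$ and $tx\ne x$. By (QP1), height orients every edge. Axiom (QP2) then says:

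**(O)** A simple reflection $s$ reverses the edges $\{x,sx\}$ and preserves the orientation of all other edges.

Put $D(x)=\{tx:t\in T,\ h(tx)<h(x)\}$. By (O),
$$D(sx)=\{x\}\sqcup sD(x)\quad\text{if $s$ is an ascent of $x$.}\tag{4}$$
In particular $D(x)$ is finite.

For $J\subseteq S$, call $y$ *$J$-minimal* if it has no descent in $J$. We use the following fact from [RV, §2].

**(Min)** A $J$-minimal point is strictly lower than every other point of its $W_J$-orbit. Likewise, a point with no ascent in $J$ is strictly higher than every other point of its $W_J$-orbit.

Consequently, if $y$ is $J$-minimal and $y'\in W_Jy$, then $h(y')-h(y)$ is the least length of a $w\in W_J$ with $wy=y'$.

**Lemma 3.1.** *Let $y$ be $J$-minimal and let $g\in W_J$ fix $y$. Then $gD(y)=D(y)$. If $r\in\mathrm{Des}(y)$ and $ry$ is also $J$-minimal, then $g$ fixes $ry$.*

*Proof.* By (Min), any $y'\in D(y)$ lies outside $W_Jy$. So for $w\in W_J$, no $s\in J$ reverses the edge $\{wy',wy\}$. Hence $gy'\in D(gy)=D(y)$.

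For the second statement, $gry\in D(y)$ gives $h(gry)\le h(ry)$. Now apply (Min). ∎

**Lemma 3.2.** *Let $u=r_1\cdots r_nx_0$ be reduced. Put $u_i=r_{i+1}\cdots r_nx_0$ and $J_i=J\cup\{r_1,\dots,r_i\}$. Suppose that $u_i$ is $J_i$-minimal for $0\le i\le n$. Then every $g\in W_J$ that fixes $u$ also fixes $wx_0$, for every subword product $w$ of $r_1\cdots r_n$.*

*Proof.* Let $G_i$ be the stabilizer of $u_i$ in $W_{J_i}$. By Lemma 3.1, $G_i$ fixes $u_{i+1}$. It also fixes $u_i=r_{i+1}u_{i+1}$. So $G_{i+1}$ contains both $G_i$ and $r_{i+1}G_ir_{i+1}$. By induction $w^{-1}gw\in G_n$, and $G_n$ fixes $x_0$. ∎

**Lemma 3.3.** *A finite quasiparabolic subgroup $G$ lies in a finite standard parabolic subgroup.*

*Proof.* By Tits' theorem [BB, Theorem 4.5.3], $G$ lies in a conjugate $P$ of a finite standard parabolic subgroup.

We first show that if $t\ne t'$ are reflections and $tt'\in P$, then $t,t'\in P$. For this we may assume $P=W_K$. Let $V$ be the geometric representation. Since $tt'$ has finite order, it acts as a nontrivial rotation on the plane spanned by the roots of $t$ and $t'$. That plane therefore lies in $(tt'-1)V$, which is contained in the span of the simple roots of $K$. The roots in this span are the roots of $W_K$, so $t,t'\in W_K$.

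Now let $g=s_n\cdots s_1\in G$ be a reduced word. Put $w_i=s_i\cdots s_1$ and $t_i=w_{i-1}^{-1}s_iw_{i-1}$. The $t_i$ are distinct reflections, and we claim that each lies in $P$.

This is clear if $t_ix_0=x_0$. Otherwise follow the edge $\{w_lx_0,w_lt_ix_0\}$ for $l=0,\dots,n$. For $l=0$ and $l=n$ its first endpoint is $x_0$, which is the lower one. By (O), its orientation changes at step $l$ exactly when $t_lx_0=t_ix_0$. This happens for $l=i$, hence also for some $l\ne i$. Then $t_lt_i\in G\subseteq P$, so $t_i\in P$.

By induction on $i$, all $s_i$ lie in $P$. Thus $G\subseteq W_{S\cap P}\subseteq P$. ∎

## 4. The even case

Call $X$ *even* if no simple reflection fixes a point. In an even quasiparabolic set each simple reflection changes every height by $\pm1$, and stabilizers consist of elements of even length.

**Proposition 4.1.** *If $W$ is tame, $X=W/G$ is even and quasiparabolic, and $c$ is compatible, then $G$ is a KL subgroup.*

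The proof occupies this section.

### 4.1. Dihedral orbits and the module

Let $s\ne t$ be simple reflections. A finite $\langle s,t\rangle$-orbit is a cycle with $2k$ points, and $k\mid m_{st}$ if $m_{st}<\infty$. By (Min), it has one bottom point and one top point, joined by two monotone alternating paths of length $k$.

If $k$ is odd, the two alternating words of length $k$ are reflections that agree on the bottom point. One is conjugate to $s$ and the other to $t$, so $c(s)=c(t)$.

Thus, on the span of the orbit, (1) is the regular representation of a dihedral Hecke algebra with braid relation of length $k$. For $k=1$ this relation is $H_s=H_t$. A braid relation of length $k$ implies the one of length any multiple of $k$. So (1) defines an $\mathcal H$-module, as in [RV, Theorem 7.1].

The shape of the orbits also gives the following rule.

**(R)** If applying $a,b,a,\dots$ ($m_{ab}$ letters) successively to $y$ lowers the height at each step, then $b\in\mathrm{Des}(y)$ and $by\ne ay$.

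In particular, if $\mathrm{Des}(y)=\{a\}$, then every descent of $ay$ is adjacent to $a$ in the diagram.

An *arm* is a path $r_1,\dots,r_p$ in the diagram, with all labels 3, such that $r_2,\dots,r_p$ have no neighbours except their neighbours on the path.

**Lemma 4.2.** *Let $r_1,\dots,r_p$ be an arm. Suppose $\mathrm{Des}(u)=\{r_1\}$ and $\mathrm{Des}(r_1u)\subseteq\{r_2\}$, where the latter set is empty if $p=1$. Then $u$ has a reduced expression $r_1\cdots r_nx_0$ with $n\le p$, and $\mathrm{Des}(r_{i+1}\cdots r_nx_0)=\{r_{i+1}\}$ for $i<n$.*

*Proof.* Put $u_i=r_i\cdots r_1u$. Suppose $i\geq2$, $\mathrm{Des}(u_{i-2})=\{r_{i-1}\}$ and $\mathrm{Des}(u_{i-1})=\{r_i\}$. A descent of $u_i$ is adjacent to $r_i$. It is not $r_{i-1}$, since (R) would then make $r_i$ a descent of $u_{i-2}$. So either $u_i=x_0$ or $\mathrm{Des}(u_i)=\{r_{i+1}\}$. ∎

### 4.2. The inductive step

It suffices to show that the right side of (2) does not depend on the reduced expression (compare [Ma, §3]). Indeed, (2) then defines an antilinear map with $\psi(H_sM_y)=\bar H_s\psi(M_y)$ for every ascent $s$ of $y$. The quadratic relation gives the same identity for descents.

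We argue by induction on $h(x)$, so $\psi(M_y)$ is well defined for $h(y)<h(x)$. For $s,t\in\mathrm{Des}(x)$, write $s\approx t$ if
$$\bar H_s\psi(M_{sx})=\bar H_t\psi(M_{tx}).$$
This is an equivalence relation, and we must show that it has a single class.

Let $s\ne t$ be descents of $x$. Then $x$ is the top of its $\langle s,t\rangle$-orbit, which is finite. Let the orbit have $2k$ points and bottom point $u$. The difference of the two sides above is
$$(\underbrace{\bar H_s\bar H_t\cdots}_{k}-\underbrace{\bar H_t\bar H_s\cdots}_{k})\,\psi(M_u).\tag{5}$$
By §4.1, the operator in (5) kills $M_y$ whenever $(st)^k$ fixes $y$. This gives two criteria.

* **(C1)** If $k=m_{st}$, then $s\approx t$. In particular, $s\approx t$ if $m_{st}$ is prime and $sx\ne tx$.
* **(C2)** If $u$ has a reduced expression satisfying the hypothesis of Lemma 3.2 for $J=\{s,t\}$, then $s\approx t$. This includes the case $u=x_0$.

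For (C2), note that by (2) the support of $\psi(M_u)$ consists of subword products applied to $x_0$.

### 4.3. Descents with $sx\ne tx$

We show that $s\approx t$ whenever $sx\ne tx$. By (C1) we may assume $1<k<m_{st}$.

Suppose a descent $a$ of $u$ commutes with both $s$ and $t$. By repeated use of (R), $a$ is a descent of $x$, $sx$ and $tx$. So $ax\ne sx,tx$, and $s\approx a\approx t$ by (C1). We may therefore assume that every descent of $u$ is adjacent to $s$ or $t$.

If $\{s,t\}$ is a component of the diagram, then $u=x_0$ and we are done. Otherwise $s,t$ lie in a component $B_n$ or $F_4$, with $m_{st}=4$ and $k=2$. Thus $x=stu=tsu$, and we may assume $u\neq x_0$.

Let $r\in\mathrm{Des}(u)$. Up to exchanging $s$ and $t$, we have $m_{rs}=3$ and $m_{rt}=2$. By (R), $t$ is not a descent of $ru$.

Suppose $s$ is a descent of $ru$. Then (R) makes $r$ a descent of $su=tx$, and then of $x$. It is also a descent of $tu=sx$. So $rx\ne sx,tx$, and $s\approx r\approx t$ by (C1).

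We may therefore assume that $ru$ is $\{s,t\}$-minimal for every $r\in\mathrm{Des}(u)$.

*Type $B_n$.* There is only one possible $r$, and it starts the arm formed by the remaining vertices of the component. Lemma 4.2 applies, and then so does (C2).

*Type $F_4$.* Write the diagram as $r,s,t,r'$. Then $\mathrm{Des}(u)\subseteq\{r,r'\}$, and by symmetry we may take $r\in\mathrm{Des}(u)$. By (R) and our assumption, $\mathrm{Des}(ru)\subseteq\{r'\}$. If $ru=x_0$, apply (C2).

Otherwise $r'$ is also a descent of $u$, and symmetrically $\mathrm{Des}(r'u)=\{r\}$. Both $r$ and $r'$ are ascents of $rr'u$. Any other generator commutes with $r$ or $r'$. If it were a descent of $rr'u$, it would be a descent of $r'u$ or $ru$, which is impossible. Hence $u=rr'x_0$, and (C2) applies.

### 4.4. Descents with $sx=tx$

Now let $sx=tx=u$, so $k=1$. If some descent $a$ of $x$ has $ax\ne u$, then $s\approx a\approx t$ by §4.3. So assume that $ax=u$ for all $a\in\mathrm{Des}(x)$, and that $u\ne x_0$.

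Then no descent of $u$ is a descent of $x$. By (R), every descent of $u$ is adjacent to both $s$ and $t$. Two vertices of a tame diagram have at most one common neighbour, so $\mathrm{Des}(u)=\{r\}$ for some $r$.

The descents of $ru$ are adjacent to $r$. By (R), they do not include $s$ if $m_{rs}=3$, and they do not include $t$ if $m_{rt}=3$.

Suppose first that $m_{rs}=m_{rt}=3$. If $r$ has no third neighbour, then $ru=x_0$. Otherwise $r$ is the branch vertex of a simply laced tree, and Lemma 4.2 applies to the third arm starting at $r$. In both cases (C2) gives $s\approx t$.

In the remaining case we may take
$$m_{rs}\in\{4,5\},\qquad m_{rt}=3,\qquad m_{st}=2.$$
The component is $B_n$, $F_4$, $H_3$ or $H_4$, and $r$ has no other neighbour. If $ru=x_0$, apply (C2). Otherwise $\mathrm{Des}(ru)=\{s\}$.

Put $y=sru$, so that $u=rsy$. Since $t\notin\mathrm{Des}(sy)$, the generator $t$ is an ascent of $y$, and $ty\ne sy$. By (4),
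$$D(u)=\{sy,\,ry\}\cup rsD(y).$$
By Lemma 3.1, $st$ preserves $D(u)$, and it sends $sy$ to $ty$. Therefore
$$ty=ry,\qquad\text{or}\qquad ty=rs\,y'\ \text{ for some }y'\in D(y).\tag{6}$$

Put $K=\{r,s,t\}$. In types $F_4$ and $H_4$, let $a$ be the fourth vertex of the component.

**Case 1: $r\notin\mathrm{Des}(y)$.** By Lemma 4.2 applied to $sy$, either $y=x_0$, or the type is $F_4$ and $y=ax_0$ with $\mathrm{Des}(y)=\{a\}$. So $y$ is $K$-minimal, and $D(y)$ does not meet $W_Ky$. By (6), $ty=ry$. Put
$$v=y,\qquad w=rs.$$

**Case 2: $r\in\mathrm{Des}(y)$.** Since $r\notin\mathrm{Des}(x)$, rule (R) forces $m_{rs}=5$ and $s\notin\mathrm{Des}(ry)$. Thus $\mathrm{Des}(y)=\{r\}$ and $\mathrm{Des}(ry)\subseteq\{t\}$.

Comparing heights gives $ty\ne ry$. So by (6), $rty=sy'$ for some $y'\in D(y)$. In particular $h(rty)\le h(y)$, and $ty$ is the top of its $\langle r,t\rangle$-orbit. This orbit contains the three points $ty,y,ry$, so it has six points.

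Let $v$ be its bottom point, so $y=rtv$. By Lemma 4.2 applied to $y$, either $v=x_0$, or the type is $H_4$ and $v=ax_0$ with $\mathrm{Des}(v)=\{a\}$. So $v$ is $K$-minimal.

Now $D(y)=\{tv,rv\}\cup rtD(v)$ and $y'\in W_Kv$. Hence $y'\in\{tv,rv\}$. Also $sy'=rty=trv$.

Suppose $y'=rv$. Then $srv=trv$, so $rv$ is $\{s,t\}$-minimal and fixed by $st$. Lemma 3.1 gives $sv=tv=ry$, contradicting $s\notin\mathrm{Des}(ry)$.

So $y'=tv$. Then $stv=trv$, that is, $sv=rv$. Put
$$w=rsrt.$$

**Conclusion in both cases.** We have $u=wv$ and $h(u)=\ell(w)+h(v)$. Also $\psi(M_v)$ is a combination of $M_v$ and $M_{x_0}$. By (5), it remains to prove
$$(\bar H_s-\bar H_t)\,\bar H_wM_p=0\qquad\text{for }p=v\text{ and }p=x_0.\tag{7}$$

The generators $r,s,t$ have the same colour, because $sx=tx$ and $m_{rt}=3$. Write $z=z_s$, so that $\bar H_s-\bar H_t=H_s-H_t$. Put $E=H_s+H_t-z$. Since $H_s$ and $H_t$ commute, and $su=tu$,
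$$(H_s-H_t)E=0,\qquad (H_s-H_t)M_u=0 .$$

In Case 1, the relation $rv=tv$ gives
$$\bar H_r\bar H_sM_v=M_u-zEM_v.$$
In Case 2, the relations $rv=sv$ and $rstv=ty$ give successively
$$\begin{aligned}
\bar H_r\bar H_tM_v&=M_y-zEM_v,\\
\bar H_s\bar H_r\bar H_tM_v&=M_{sy}-zM_y-z(M_v+M_{stv})+z^2EM_v,\\
\bar H_r\bar H_s\bar H_r\bar H_tM_v&=M_u-E\bigl(zM_y-z^2M_{sv}+(z+z^3)M_v\bigr).
\end{aligned}$$
The last line uses $EM_{sv}=M_v+M_{stv}$. In both cases $\bar H_wM_v\in M_u+EM$, which proves (7) for $p=v$.

Finally suppose $v=ax_0$. Let $G_v$ and $G_0$ be the stabilizers of $v$ and $x_0$ in $W_K$. Since $D(v)=\{x_0\}$, Lemma 3.1 gives $G_v\subseteq G_0$. Both groups lie in the even subgroup $W_K^+$, and $G_v$ contains the involution $w^{-1}stw$.

* In Case 1, $W_K$ has type $B_3$, so $W_K^+\cong S_4$, and $G_v$ contains the element $rt$ of order 3.
* In Case 2, $W_K$ has type $H_3$, so $W_K^+\cong\mathrm{Alt}_5$, and $G_v$ contains the element $rs$ of order 5.

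Every proper subgroup of $S_4$ of order divisible by 6 is maximal. So is every proper subgroup of $\mathrm{Alt}_5$ of order divisible by 10. Hence $G_0=G_v$ or $G_0=W_K^+$.

If $G_0=G_v$, there is an isomorphism of orbits $W_Kv\to W_Kx_0$ sending $v$ to $x_0$. It shifts heights by a constant, by (Min). So (7) for $x_0$ follows from (7) for $v$.

If $G_0=W_K^+$, then $W_Kx_0$ has two points and $H_s=H_t$ on its span. So (7) holds again.

This proves Proposition 4.1. ∎

## 5. Proof of Theorem 1(b)

Let $G$ be quasiparabolic and $c$ compatible.

### 5.1. Tame $W$

We reduce to Proposition 4.1 by a multicoloured version of the even double cover of [RV, §3].

By compatibility, each edge $\{x,tx\}$ has a well-defined colour $c(t)$, and $W$ preserves these colours. Let $h_\gamma(x)$ be the number of edges of colour $\gamma$ joining $x$ to $D(x)$. By (4), this is the number of letters of colour $\gamma$ in any reduced expression of $x$.

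Also by (4), if $y\in D(x)$ is joined to $x$ by an edge of colour $\gamma_0$, then $y$ is obtained from such an expression by deleting one letter of colour $\gamma_0$. A letter $s$ can change only $h_{c(s)}$, and by at most 1. Hence
$$h_\gamma(y)\le h_\gamma(x)-\delta_{\gamma,\gamma_0}\quad\text{for all }\gamma.\tag{8}$$

Let $\tilde W=W\times\prod_{\gamma\in C}\langle\sigma_\gamma\rangle$, where each $\sigma_\gamma$ is a new simple reflection of colour $\gamma$. This group is tame. Let the $\sigma_\gamma$ act trivially on $X$. Let $\tilde W$ act on $\tilde X=X\times\mathbb F_2^C$ by
$$t(x,i)=(tx,\ i+e_{c(t)})\quad\text{for every reflection $t$ of $\tilde W$},$$
where $(e_\gamma)$ is the standard basis. The colouring is visibly compatible with this action.

Define $j_\gamma\in\{0,1\}$ by $j_\gamma\equiv i_\gamma-h_\gamma(x)\pmod 2$, and put
$$\tilde h(x,i)=\sum_\gamma\bigl(h_\gamma(x)+j_\gamma\bigr).$$
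A simple reflection that moves $x$ leaves $j$ unchanged. A simple reflection $s$ that fixes $x$ flips $j_{c(s)}$. So every simple reflection changes $\tilde h$ by $\pm1$, and every point other than $(x_0,0)$ has a descent. Thus $\tilde X$ is an even coset space with height function $\tilde h$, and (QP1) holds by parity.

For (QP2) we check that a simple reflection reversing an edge exchanges its endpoints. There are two kinds of edges.

* *Edges lying over an edge of $X$.* The number $h_\gamma(x)+j_\gamma$ is the least integer $\ge h_\gamma(x)$ that is congruent to $i_\gamma$ modulo 2. So (8) shows that such an edge is oriented like its image in $X$. If $s$ reverses it, then $s$ exchanges the endpoints of the image. By compatibility $s$ has the colour of the edge, so it exchanges the endpoints in $\tilde X$ too.
* *Edges inside a fibre.* The endpoints differ in one coordinate $j_\gamma$. A simple reflection reverses the edge only if it fixes $x$ and flips that coordinate. It then exchanges the endpoints.

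So Proposition 4.1 gives a module $\tilde M$ with a bar involution. This module is free over the central subalgebra generated by the $H_{\sigma_\gamma}$, with a basis indexed by the points with $j=0$. If $sx=x$, then $H_s$ and $H_{\sigma_{c(s)}}$ agree on the basis vector over $x$. Hence
$$\tilde M\Big/\sum_\gamma(H_{\sigma_\gamma}-q_\gamma)\tilde M$$
is free over $A$ with a basis indexed by $X$, and $\mathcal H$ acts on it by (1). Each $H_{\sigma_\gamma}-q_\gamma$ is bar-invariant, so the bar involution descends. Thus $G$ is a KL subgroup.

Using the bar-invariant elements $H_{\sigma_\gamma}+q_\gamma^{-1}$ instead gives the same result with $-q_s^{-1}$ in place of $q_s$ in (1). This covers the second module in the Rains–Vazirani conjecture.

### 5.2. General $W$

By Lemma 3.3, in both cases of Theorem 1(b) we have $G\subseteq W_I$ with $W_I$ tame. The orbit $Y=W_I/G$ is quasiparabolic for $W_I$, and the restricted colouring is compatible. By §5.1 it has a module $M_Y$ with a bar involution. We induce it, as in [De] and [CS].

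Let $W^I$ be the set of minimal coset representatives. Each point of $X$ is uniquely of the form $dy$ with $d\in W^I$ and $y\in Y$, and $h(dy)=\ell(d)+h(y)$.

For $s\in S$, either $sd\in W^I$, or $sd=ds'$ with $s'\in I$. In the second case $H_sH_d=H_dH_{s'}$ and $q_s=q_{s'}$. So the basis $H_d\otimes M_y$ of $\mathcal H\otimes_{\mathcal H_I}M_Y$ satisfies (1). The map $a\otimes m\mapsto\bar a\otimes\psi(m)$ is the required bar involution. ∎

## 6. Proof of Theorem 2

(a) By Theorem 1(a), $X$ is quasiparabolic. The lifting property [RV, Lemma 5.7] says that $y\le x$ and $sx\le x$ imply $sy\le x$. Together with (2) and induction, it gives
$$\psi(M_x)\in M_x+\sum_{y<x}\mathbb Z[q^{\pm1}]M_y.$$
Lower intervals are finite. The standard lemma on unitriangular antilinear involutions [L, Lemma 24.2.1] now gives existence and uniqueness of $C_x$ and $C_x^*$.

(b) Theorem 1 applies to $X^\vee$. Let $B_s$ be the matrix of $H_s$ for $X$, and let $\Theta$ be the matrix whose columns are the $\psi(M_x)$. Bars on matrices are taken entrywise.

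By (1), $B_s$ is symmetric, and the matrix of $H_s$ for $X^\vee$ is $B_s^\vee=\overline{B_s^{-1}}$. Compatibility of $\psi$ with the bar involution of $\mathcal H$ reads $\Theta\,\overline{B_s}=B_s^{-1}\Theta$. Transposing gives
$$\Theta^{\mathsf T}\,\overline{B_s^\vee}=(B_s^\vee)^{-1}\Theta^{\mathsf T}.$$
By triangularity, $\Theta^{\mathsf T}$ fixes the basis vector of the highest point of $X$. So $\Theta^{\mathsf T}$ is the matrix of the bar involution for $X^\vee$.

Let $P=(p_{y,x})$, so that $P=\Theta\bar P$. Put $Q=(\bar P^{\mathsf T})^{-1}$. Then $Q=\Theta^{\mathsf T}\bar Q$. Moreover $Q$ is unitriangular for the order of $X^\vee$, with off-diagonal entries in $q\mathbb Z[q]$. By uniqueness $Q=(p^\vee_{y,x})$. The identity $P^{\mathsf T}\bar Q=1$ is the claim. ∎

## 7. Proof of Theorem 3

We use standard facts on reflection subgroups [Dy]. Let $\Delta_G$ be the simple system of $G$. Each coset $wG$ has a unique shortest element, characterized by $w\Delta_G\subseteq\Phi^+$. Let $W^G$ be the set of these elements.

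For $w\in W^G$ and $s\in S$, either $sw\in W^G$, or $w^{-1}\alpha_s\in\Delta_G$. In the second case $\ell(sw)>\ell(w)$ and $s$ fixes $wG$. Every canonical generator has the form $w^{-1}sw$ for such a pair, because each wall of the fundamental chamber of $G$ is a wall of a $W$-chamber inside it.

It follows that an $\langle r,s\rangle$-orbit in $X$ is either regular, or a path made of two ascending branches from its lowest point. The number of points of such a path divides $m_{rs}$. Call the path *monotone* if one branch is empty, that is, if $r$ or $s$ fixes its lowest point. If $X$ is quasiparabolic, all these paths are monotone by (Min).

### 7.1. Part (a)

**Lemma 7.1.** *Suppose all these paths are monotone. Let $w\in W^G$, and let $s\in S$ fix $wG$. Then one of the following holds.*

*(i) $w=dv$ with $d\ne1$, $v\in W^G$ and $\ell(w)=\ell(d)+\ell(v)$. Moreover, for some $s'\in S$ fixing $vG$, we have $sd=ds'$ and $H_sH_d=H_dH_{s'}$.*

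*(ii) $w=r_1\cdots r_j$ for a string $s,r_1,\dots,r_j$.*

*Proof.* If $w=1$, then (ii) holds. Otherwise let $r$ be a left descent of $w$. Then $wG$ is the top of a monotone $\langle r,s\rangle$-path with $k\ge2$ points. If $k=m_{rs}$, then (i) holds, with $d$ the alternating word $rsr\cdots$ of length $m_{rs}-1$.

So suppose $1<k<m_{rs}$ for every left descent $r$. Since $m_{rs}\le5$, this forces $m_{rs}=4$ and $k=2$. Hence $r=r_1$ is the only left descent of $w$, and $s$ is not a left descent of $r_1w$. Lemma 4.2, applied to $W$ acting on itself, gives (ii). ∎

*Necessity of $(*)$.* Let $G$ be quasiparabolic, and let $t$ be a canonical generator. Choose a shortest $w\in W^G$ with $s=wtw^{-1}\in S$. Case (i) of the lemma would give $t=v^{-1}s'v$ with $v$ shorter. So (ii) holds, and $t=\tau_j$.

Lemma 3.2 applies to $r_1\cdots r_jx_0$ with $J=\{s\}$. It shows that $s$ fixes each $r_1\cdots r_ix_0$. Thus every $\tau_i$ lies in $G$.

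*Sufficiency of $(*)$.* We first show that all paths are monotone. Let $v\in W^G$ represent the lowest point of an $\langle r,s\rangle$-path. The group $W'=v^{-1}\langle r,s\rangle v$ has the positive roots $v^{-1}\alpha_r$ and $v^{-1}\alpha_s$ as its simple system. An end of the path gives a canonical generator $t$ of $G$ lying in $W'$.

If $t$ is $v^{-1}rv$ or $v^{-1}sv$, the path is monotone. Otherwise the root of $t$ is a combination of both simple roots of $W'$ with positive coefficients. Comparing supports shows that $W'$ lies in the group $B_{j+1}$ of the string of $t$. Now $t$ is conjugate in $W'$ to $v^{-1}rv$ or $v^{-1}sv$. That reflection is therefore a sign change of $B_{j+1}$, and it lies in $G$ by $(*)$. So the path is monotone.

Next, (1) defines a module for every colouring. On a regular orbit it is the regular representation. On a monotone path with $k=m_{rs}$ points it is a parabolic module. For $k=1$ it is one-dimensional. For $k=2$ and $m_{rs}=4$, one of the two generators acts as a scalar. The braid relation holds in each case.

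Let $\mathcal I$ be the left ideal generated by the elements
$$(H_s-q_s)H_w,\qquad w\in\langle r_1,\dots,r_j\rangle,$$
where $s,r_1,\dots,r_j$ runs over the strings whose reflections lie in $G$. This ideal is bar-stable, because $H_s-q_s$ is bar-invariant and parabolic subalgebras are bar-stable. It kills $M_{x_0}$, because $s$ fixes every point of $\langle r_1,\dots,r_j\rangle x_0$.

By Lemma 7.1, condition $(*)$ and induction on length, $(H_s-q_s)H_w\in\mathcal I$ whenever $w\in W^G$ and $s$ fixes $wG$. Hence the $H_w$ with $w\in W^G$ span $\mathcal H/\mathcal I$. They map to a basis of $M$, so $\mathcal H/\mathcal I\cong M$, and the bar involution descends to $M$.

So $G$ is a KL subgroup for every colouring. By Theorem 1(a), it is quasiparabolic.

### 7.2. Part (b)

Here $X$ is a path with $k$ points. If it is quasiparabolic then it is monotone, so $G$ contains $s$ or $t$.

Conversely, suppose $G$ contains $s$ or $t$. The case $k=1$ is trivial. For $k\geq2$, $G$ is the preimage of a standard parabolic subgroup under $W\to I_2(k)$. So it is a KL subgroup for equal parameters, and hence quasiparabolic.

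Two reflections agree at a point of $X$ exactly when their product lies in $\langle(st)^k\rangle$. For even $k$, such reflections are conjugate. For odd $k\ge3$, the reflections $s$ and $s(st)^k$ act in the same nontrivial way, and the second is conjugate to $t$. This gives the condition on $c$. ∎

### 7.3. Type $F_4$ and general $W$

Number the generators of $F_4$ so that $s_2s_3$ has order 4. The non-simple reflections of strings are
$$a_1=s_2s_3s_2,\qquad a_2=s_1a_1s_1,\qquad b_1=s_3s_2s_3,\qquad b_2=s_4b_1s_4.$$
A set of positive roots is the simple system of a reflection subgroup exactly when its pairwise inner products are nonpositive. Imposing $(*)$, the canonical generating sets not contained in $S$ are:

* $\{s_3,a_1\}$, together with at most one of $s_1,a_2$, and optionally $s_4$ (6 sets);
* $\{s_2,s_3,a_2\}$, optionally with $s_4$ (2 sets);
* the images of these under the diagram flip (8 sets);
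* $\{s_2,s_3,a_2,b_2\}$, of type $B_2\times B_2$ (1 set).

These are the 17 subgroups mentioned in §1.3. The two subgroups for which [CS] found that (1) fails are not among them.

Finally, Theorem 3 classifies the finite reflection subgroups that are KL subgroups in an arbitrary Coxeter group. By Theorem 1(a) and Lemma 3.3, such a subgroup lies in a finite standard parabolic subgroup. It is a product of reflection subgroups of the irreducible components, and each factor is quasiparabolic with compatible colouring. Conversely, every product of such factors is a KL subgroup, by taking tensor products and inducing as in §5.2.
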